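# Invertible bimodules as automorphisms: a matrix proof of the Barmeier–Fuchs–Runkel–Schweigert theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple symmetric special Frobenius algebra in a sovereign category. Barmeier, Fuchs, Runkel and Schweigert proved that an admissible group $H$ of invertible $A$-bimodules $L_h$ is realised by automorphisms of a Morita equivalent symmetric special Frobenius algebra, and they identified the fixed algebra. We give a short, self-contained proof of the full theorem. The algebra consists of $H\times H$ matrices with $(x,y)$ entry $L_{x^{-1}y}$. Its first row and column form the Morita context, $H$ acts by translating the indices, and an invariant matrix is determined by its first row.

## 1. Introduction

An automorphism $\alpha$ of an algebra $B$ defines an invertible bimodule $B_\alpha$, namely $B$ with the right action twisted by $\alpha$. The Rosenberg–Zelinsky homomorphism $\alpha\mapsto[B_\alpha]$ is in general not surjective. The main theorem of Barmeier, Fuchs, Runkel and Schweigert [1, Theorem 5.6] says that it splits over any admissible subgroup of the Picard group, after a change of algebra within the Morita class.

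**Previous work.** The only earlier proof I know is the one in [1], which has two stages. The first treats the tensor unit by graphical calculations in $Q\otimes Q^\vee$, where $Q=\bigoplus_h L_h$. The second applies this case inside the category of $A$-bimodules, and then transports Frobenius algebras, modules, relative tensor products and Morita contexts back to the original category.

Some later results bear on individual steps. There is a general transport theorem for Morita equivalence in [5, Theorem 4.1]. Morita invariance of the symmetric Frobenius property in pivotal finite tensor categories is proved in [8, Theorem 6.5]. Neither result gives the group action or its fixed algebra, and we use neither.

The construction below comes from ring theory. It is the smash product of Cohen and Montgomery [2], in the matrix form of Quinn [7] (see also [6]). For rings the translation action is classical, as is the Morita equivalence between the smash product of a strongly graded ring and its identity component [2, 3]. Trace forms and characters in sovereign categories are also familiar tools [4, 9].

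**What is new.** The contribution is a proof of the whole theorem in one stage, directly in the given category. Two observations make the matrix construction sufficient:

* Changing the trivialisation of the associator only multiplies the translation action by explicit scalars. So one algebra and one Morita context serve for all trivialisations.
* The dimension hypothesis makes the matrix trace equal to the character of the first column. So the trace is symmetric.

The algebra has the same underlying object as the one in [1], but the arguments are replaced as follows.

| Task | In [1] | Here |
|---|---|---|
| Passage to general $A$ | transport results 5.2–5.4 | not needed |
| Frobenius structure | Remark 2.9 and Proposition 5.2 | Lemmas 1 and 2, applied entrywise |
| Morita context | Lemmas 2.11 and 5.3 | first row and first column |
| The action and its Picard classes | graphical proofs of 4.3 and 4.12 | translate indices; $e_1Be_h=L_h$ |
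| Injectivity in the trivialisation | uniqueness in Lemma 4.5 | read off a coefficient |
| Fixed algebra | Section 3 and Theorem 4.13 | project to the first row |

From [1] we take only definitions.

## 2. Definitions and statement

Let $\Bbbk$ be a field of characteristic zero. Let $\mathcal C$ be a skeletally small $\Bbbk$-linear abelian strict monoidal category with finite-dimensional Hom spaces and a simple unit $\mathbf 1$ with $\operatorname{End}(\mathbf 1)=\Bbbk$. We assume that $\mathcal C$ is *sovereign*: it has dualities
$$b_X:\mathbf 1\to X\otimes X^\vee,\quad d_X:X^\vee\otimes X\to\mathbf 1,\qquad \tilde b_X:\mathbf 1\to X^\vee\otimes X,\quad \tilde d_X:X\otimes X^\vee\to\mathbf 1$$
which coincide as monoidal functors. Composition is written as juxtaposition.

**Frobenius algebras.** A *Frobenius algebra* $(A,m,\eta,\Delta,\varepsilon)$ is an algebra and a coalgebra such that
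$$(m\otimes \mathrm{id})(\mathrm{id}\otimes\Delta)=\Delta m=(\mathrm{id}\otimes m)(\Delta\otimes \mathrm{id}).$$
It is *special* if $m\Delta$ and $\varepsilon\eta$ are nonzero multiples of the identity. A pairing $\kappa:X\otimes X\to\mathbf 1$ is *symmetric* if
$$(\kappa\otimes \mathrm{id})(\mathrm{id}\otimes b_X)=(\mathrm{id}\otimes\kappa)(\tilde b_X\otimes \mathrm{id}).\tag{1}$$
A Frobenius algebra is *symmetric* if $\varepsilon m$ is.

Fix a symmetric special Frobenius algebra $A$ that is simple as a bimodule and has $\operatorname{End}_{A|A}(A)=\Bbbk$. As in [1], normalise it so that $m\Delta=\mathrm{id}$. Write $\mathcal C_{A|A}$ for its category of bimodules, and $\rho$, $\varrho$ for left and right actions.

Let $\pi:X\otimes Y\to X\otimes_AY$ be the quotient map, and put
$$p=(\varrho_X\otimes\rho_Y)(\mathrm{id}_X\otimes\Delta\eta\otimes \mathrm{id}_Y).$$
The Frobenius axiom makes $p$ balanced over $A$, and $m\Delta=\mathrm{id}$ gives $\pi p=\pi$. Hence there is a morphism $\iota:X\otimes_AY\to X\otimes Y$ with
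$$\iota\pi=p,\qquad \pi\iota=\mathrm{id}.\tag{2}$$

The dual of a bimodule $M$ is $M^\vee$, with the transposed actions. In particular, $\tilde d_M$ is balanced over $A$. The *right dimension* $\dim_A M$ of $M$ in $\mathcal C_{A|A}$ is the scalar $\tilde d^A_M\,b^A_M\in\operatorname{End}_{A|A}(A)$, where
$$b^A_M=\pi(\rho\otimes \mathrm{id})(\mathrm{id}_A\otimes b_M),\qquad 
\tilde d^A_M=(\mathrm{id}_A\otimes\tilde d_M)(\mathrm{id}_A\otimes\rho\otimes \mathrm{id})(\Delta\eta\otimes\iota).\tag{3}$$
The left dimension is defined by the mirror formulas.

**Admissible subgroups.** Let $H\le\operatorname{Pic}(\mathcal C_{A|A})$ have finite order $n$. Choose representatives $L_g$ with $L_1=A$. Choose bimodule isomorphisms $\varphi_{g,h}:L_g\otimes_AL_h\to L_{gh}$ that are the unit constraints when $g=1$ or $h=1$. The normalised associator cocycle $\psi$ is defined by
$$\varphi_{gh,l}(\varphi_{g,h}\otimes_A \mathrm{id})=\psi(g,h,l)\,\varphi_{g,hl}(\mathrm{id}\otimes_A\varphi_{h,l}).\tag{4}$$
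A *trivialisation* of $\psi$ on $H$ is a function $\omega:H\times H\to\Bbbk^\times$ with $\omega(1,g)=\omega(g,1)=1$ and
$$\psi(g,h,l)=\frac{\omega(h,l)\,\omega(g,hl)}{\omega(g,h)\,\omega(gh,l)}.\tag{5}$$
The group $H$ is *admissible* if a trivialisation exists and every $L_g$ has left and right dimension $1$ in $\mathcal C_{A|A}$.

For a trivialisation $\omega$, let $Q_\omega$ be the object $\bigoplus_gL_g$ of $\mathcal C$ with the following structure. Its unit is $\eta$ and its counit is $n\varepsilon$, both on the summand $L_1$. Its product and coproduct have components
$$\omega(g,h)\,\varphi_{g,h}\pi:L_g\otimes L_h\to L_{gh},\qquad 
\frac{1}{n\,\omega(g,h)}\,\iota\varphi_{g,h}^{-1}:L_{gh}\to L_g\otimes L_h.\tag{6}$$
This is the algebra called $\dot Q(H,\omega)$ in [1].

**Morita contexts.** A *Morita context* between $A$ and $B$ consists of bimodules ${}_AP_B$ and ${}_BP'_A$ with bimodule isomorphisms $P\otimes_BP'\cong A$ and $P'\otimes_AP\cong B$. The two resulting maps $P\otimes_BP'\otimes_AP\to P$ must agree, and so must the two maps $P'\otimes_AP\otimes_BP'\to P'$. We write
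$$\Psi:\operatorname{Aut}(B)\to\operatorname{Pic}(\mathcal C_{B|B}),\quad \alpha\mapsto[B_\alpha],$$
$$\Pi:\operatorname{Pic}(\mathcal C_{B|B})\to\operatorname{Pic}(\mathcal C_{A|A}),\quad [X]\mapsto[P\otimes_BX\otimes_BP'].$$
Automorphisms of a Frobenius algebra are required to preserve all four structure maps.

**Fixed algebras.** Let $\alpha:H\to\operatorname{Aut}(B)$ be a homomorphism. Call $f:X\to B$ *invariant* if $\alpha(h)f=f$ for all $h$. The *fixed algebra* is an invariant monomorphism $j:B^H\to B$ through which every invariant morphism factors, with the algebra structure that makes $j$ an algebra morphism. If $B$ has coproduct $\delta$ and counit $\tau$, then $B^H$ is given the coproduct $(r\otimes r)\delta j$ and the counit $\tau j$. Here $r$ is defined by $jr=\frac1n\sum_h\alpha(h)$.

**Theorem** ([1, Theorem 5.6]). *Let $H\le\operatorname{Pic}(\mathcal C_{A|A})$ be admissible. There are a symmetric special Frobenius algebra $B$ in $\mathcal C$ and a Morita context $(P,P')$ between $A$ and $B$ such that the following hold for every trivialisation $\omega$ of $\psi$ on $H$.*

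*(i) There is an injective homomorphism $\alpha_\omega:H\to\operatorname{Aut}(B)$ with $\Pi\Psi\alpha_\omega=\mathrm{id}_H$. The assignment $\omega\mapsto\alpha_\omega$ is injective.*

*(ii) The fixed algebra of $\alpha_\omega(H)$ is isomorphic to $Q_\omega$ as a Frobenius algebra.*

## 3. Two lemmas

Fix one trivialisation $\omega_0$, and put
$$m_{g,h}=\omega_0(g,h)\,\varphi_{g,h}\pi:L_g\otimes L_h\to L_{gh},\qquad 
\Delta_{g,h}=\omega_0(g,h)^{-1}\iota\varphi_{g,h}^{-1}:L_{gh}\to L_g\otimes L_h.$$
The $m_{g,h}$ are bimodule maps, and $m_{1,g}$, $m_{g,1}$ are the actions of $A$ on $L_g$. By (4), (5) and (2),
$$m_{gh,l}(m_{g,h}\otimes \mathrm{id})=m_{g,hl}(\mathrm{id}\otimes m_{h,l}),\qquad 
m_{g,h}\Delta_{g,h}=\mathrm{id},\qquad \Delta_{g,h}m_{g,h}=p.\tag{7}$$

**Lemma 1.** *For all $g,h,l\in H$,*
$$(m_{g,h}\otimes \mathrm{id})(\mathrm{id}\otimes\Delta_{h,l})=\Delta_{gh,l}\,m_{g,hl},\qquad
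(\mathrm{id}\otimes m_{h,l})(\Delta_{g,h}\otimes \mathrm{id})=\Delta_{g,hl}\,m_{gh,l},\tag{8}$$
$$(\varepsilon\otimes \mathrm{id})\Delta_{1,g}=\mathrm{id}=(\mathrm{id}\otimes\varepsilon)\Delta_{g,1}.\tag{9}$$

*Proof.* Precompose the first equation of (8) with the split epimorphism $\mathrm{id}\otimes m_{h,l}$. By (7) it becomes
$$(m_{g,h}\otimes \mathrm{id})(\mathrm{id}\otimes p)=p\,(m_{g,h}\otimes \mathrm{id}),$$
which holds because $m_{g,h}$ is right $A$-linear. Next,
$$\Delta_{1,g}=\Delta_{1,g}m_{1,g}(\eta\otimes \mathrm{id})=p(\eta\otimes \mathrm{id})=(\mathrm{id}\otimes\rho)(\Delta\eta\otimes \mathrm{id}).$$
Applying $\varepsilon\otimes \mathrm{id}$ gives $\rho(\eta\otimes \mathrm{id})=\mathrm{id}$. The other two equations are mirror images of these. ∎

The *partial trace* of $f:X\otimes U\to Y\otimes U$ is
$$\operatorname{tr}_U(f)=(\mathrm{id}_Y\otimes\tilde d_U)(f\otimes \mathrm{id})(\mathrm{id}_X\otimes b_U):X\to Y.$$
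As in any sovereign category, $\operatorname{tr}_{U\otimes V}=\operatorname{tr}_U\operatorname{tr}_V$, and the trace is cyclic:
$$\operatorname{tr}_U\big((\mathrm{id}_Y\otimes v)f\big)=\operatorname{tr}_V\big(f(\mathrm{id}_X\otimes v)\big)
\qquad(f:X\otimes U\to Y\otimes V,\quad v:V\to U).$$
In particular, the trace over a direct sum is the sum of the traces of the diagonal blocks. The *character* of a left module $(M,\rho)$ over an algebra $B$ is $\chi_M=\operatorname{tr}_M(\rho):B\to\mathbf 1$.

**Lemma 2.** *(a) If $B$ is an algebra with product $\mu$ and $M$ is a left $B$-module, then $\chi_M\mu$ is symmetric.*

*(b) If $M$ is an $A$-bimodule, then $\chi_M=(\dim_AM)\,\varepsilon$.*

*Proof.* (a) Put $\kappa=\chi_M\mu$. The module axiom gives $\kappa=\operatorname{tr}_M\big(\rho(\mathrm{id}_B\otimes\rho)\big)$. Cyclicity, with $v=\rho$ and $f=\mathrm{id}_B\otimes\rho$, gives
$$\kappa=\operatorname{tr}_{B\otimes M}\Big(\mathrm{id}_B\otimes\big(\rho(\mathrm{id}_B\otimes\rho)\big)\Big)
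=\operatorname{tr}_B(\mathrm{id}_B\otimes\kappa)=\tilde d_B(\mathrm{id}_B\otimes\Phi),$$
where $\Phi$ is the left side of (1). Substituting this into the right side of (1) yields $\Phi$, by the zigzag identity.

(b) By (3) and the counit axiom, $\varepsilon\tilde d^A_M=\tilde d_M\iota$. Since $\tilde d_M$ factors through $\pi$, equation (2) gives $\tilde d_M\iota\pi=\tilde d_M$. Therefore
$$(\dim_AM)\,\varepsilon=\varepsilon\,\tilde d^A_M\,b^A_M=\tilde d_M(\rho\otimes \mathrm{id})(\mathrm{id}\otimes b_M)=\chi_M.\qquad∎$$

## 4. Proof of the theorem

### Step 1. The matrix algebra

Let
$$B=\bigoplus_{x,y\in H}B_{x,y},\qquad B_{x,y}=L_{x^{-1}y}.$$
Each diagonal entry $B_{x,x}$ is $A$. Let $e_x:\mathbf 1\to B_{x,x}\subset B$ be its unit. Define structure maps as follows, with all unlisted components zero.

* The product $\mu$ has components $m_{x^{-1}y,\,y^{-1}z}:B_{x,y}\otimes B_{y,z}\to B_{x,z}$.
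* The unit is $u=\sum_xe_x$.
* The coproduct $\delta$ has components $\Delta_{x^{-1}y,\,y^{-1}z}:B_{x,z}\to B_{x,y}\otimes B_{y,z}$.
* The counit $\tau$ is $\varepsilon$ on each $B_{x,x}$.

By (7), $(B,\mu,u)$ is an algebra. Left multiplication by $e_x$ projects onto row $x$, and right multiplication by $e_y$ projects onto column $y$.

*$B$ is Frobenius.* The three maps $(\mu\otimes \mathrm{id})(\mathrm{id}\otimes\delta)$, $\delta\mu$ and $(\mathrm{id}\otimes\mu)(\delta\otimes \mathrm{id})$ have nonzero components only of the form $B_{w,x}\otimes B_{x,z}\to B_{w,y}\otimes B_{y,z}$. These components agree by (8). The counit axiom is (9). Coassociativity follows formally: we have $\delta=(\mathrm{id}\otimes\mu)(\delta u\otimes \mathrm{id})$, so
$$(\delta\otimes \mathrm{id})\delta=(\mathrm{id}\otimes\mu\otimes \mathrm{id})(\delta u\otimes\delta)
=(\mathrm{id}\otimes\delta\mu)(\delta u\otimes \mathrm{id})=(\mathrm{id}\otimes\delta)\delta.$$

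*$B$ is special.* By (7), $\mu\delta=n\,\mathrm{id}$. Also $\tau u=n\,\varepsilon\eta\neq0$.

*$B$ is symmetric.* The first column $P'=\bigoplus_xB_{x,1}$ is a left $B$-module. The entry $B_{x,y}$ carries $B_{y,1}$ into $B_{x,1}$ and annihilates the other summands. So $\chi_{P'}$ vanishes on $B_{x,y}$ when $x\ne y$. On $B_{x,x}$ it is the character of the $A$-module $L_{x^{-1}}$, which is $\varepsilon$ by Lemma 2(b) and admissibility. Thus $\tau=\chi_{P'}$, and $\tau\mu$ is symmetric by Lemma 2(a).

### Step 2. The Morita context

Let $P=e_1B$ be the first row and $P'=Be_1$ the first column, with $A$ acting through $B_{1,1}$. Multiplication induces maps
$$P'\otimes_AP\to B,\qquad P\otimes_BP'\to B_{1,1}=A.$$
Since $\mu$ is associative, these are bimodule maps and satisfy both compatibility conditions.

The first map is the direct sum of the isomorphisms $\omega_0(x^{-1},y)\,\varphi_{x^{-1},y}:B_{x,1}\otimes_AB_{1,y}\to B_{x,y}$.

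For the second, let $X$ be any left $B$-module. The isomorphism $B\otimes_BX\to X$ commutes with the idempotent given by the action of $e_1$. It therefore restricts to an isomorphism $P\otimes_BX\to e_1X$ between the images of this idempotent. Taking $X=P'$ shows that the second map is invertible.

So $(P,P')$ is a Morita context. Applying the last argument on both sides of a $B$-bimodule $X$ gives
$$\Pi[X]=[e_1Xe_1],\tag{10}$$
with $A$ acting on both sides through $B_{1,1}$. The algebra $B$ and the Morita context are now fixed.

### Step 3. The actions

Let $\omega$ be any trivialisation and put $\gamma=\omega/\omega_0$. By (5),
$$\gamma(g,h)\,\gamma(gh,l)=\gamma(h,l)\,\gamma(g,hl),\qquad\gamma(1,g)=\gamma(g,1)=1.\tag{11}$$
The entries $B_{x,y}$ and $B_{hx,hy}$ are the same object $L_{x^{-1}y}$. Define $\alpha_\omega(h)$ to map
$$B_{x,y}\longrightarrow B_{hx,hy}\qquad\text{by the scalar}\qquad t_h(x,y)=\frac{\gamma(h,y)}{\gamma(h,x)}.$$

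The structure maps of $B$ are unchanged when all indices are multiplied on the left by $h$. Moreover, $t_h(x,y)\,t_h(y,z)=t_h(x,z)$ and $t_h(x,x)=1$. Hence $\alpha_\omega(h)$ is an automorphism preserving $\mu$, $u$, $\delta$ and $\tau$. By (11),
$$t_g(hx,hy)\,t_h(x,y)=\frac{\gamma(g,hy)\gamma(h,y)}{\gamma(g,hx)\gamma(h,x)}
=\frac{\gamma(gh,y)}{\gamma(gh,x)}=t_{gh}(x,y),$$
so $\alpha_\omega$ is a homomorphism.

The automorphism $\alpha_\omega(h)$ maps $B_{1,1}$ to $B_{h,h}$ by $\mathrm{id}_A$. In the twisted bimodule $B_{\alpha_\omega(h)}$, therefore, $e_1$ acts on the right as $e_h$, and $A$ acts on the right through $B_{h,h}$. By (10),
$$\Pi\Psi\alpha_\omega(h)=[e_1Be_h]=[B_{1,h}]=[L_h]=h.$$
In particular, $\alpha_\omega$ is injective.

Finally, $\alpha_\omega(h)$ acts on the nonzero entry $B_{1,g}$ by the scalar $t_h(1,g)=\gamma(h,g)$. So $\alpha_\omega$ determines $\omega$. This proves (i).

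### Step 4. The fixed algebra

Let $j:Q_\omega\to B$ have the components
$$\gamma(x,g)\,\mathrm{id}:L_g\to B_{x,xg}\qquad(x,g\in H).$$
Let $q:B\to Q_\omega$ be the projection onto the first row, using $B_{1,g}=L_g$. Then $qj=\mathrm{id}$, so $j$ is a monomorphism. It is invariant because (11) gives $t_h(x,xg)\,\gamma(x,g)=\gamma(hx,g)$.

Conversely, let $f:X\to B$ be invariant, with components $f_{x,y}$. The $(x,xg)$ component of the equation $f=\alpha_\omega(x)f$ reads
$$f_{x,xg}=\gamma(x,g)\,f_{1,g}.$$
This says that $f=jqf$. So $j$ has the universal property of the fixed algebra.

It remains to compare the structure maps. By (6), the product and coproduct of $Q_\omega$ have components $\gamma(g,h)\,m_{g,h}$ and $\frac{1}{n\gamma(g,h)}\Delta_{g,h}$.

*Product and unit.* The component $L_g\otimes L_h\to B_{x,xgh}$ of $\mu(j\otimes j)$ is
$$\gamma(x,g)\,\gamma(xg,h)\,m_{g,h}=\gamma(x,gh)\cdot\gamma(g,h)\,m_{g,h},$$
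so $j$ is multiplicative. It is unital because $\gamma(x,1)=1$.

*Coproduct and counit.* The map $\tau j$ is $n\varepsilon$ on $L_1$ and zero elsewhere, which is the counit of $Q_\omega$. Since $qj=\mathrm{id}$, we have $r=\frac1n\sum_hq\,\alpha_\omega(h)$. On $B_{x,xg}$ only the term $\alpha_\omega(x^{-1})=\alpha_\omega(x)^{-1}$ contributes. So $r$ maps this entry to $L_g$ by the scalar $1/(n\gamma(x,g))$. The nonzero components of $(r\otimes r)\delta j$ are therefore the maps $L_{gh}\to L_g\otimes L_h$ given by
$$\sum_{x\in H}\frac{\gamma(x,gh)}{n^2\,\gamma(x,g)\,\gamma(xg,h)}\,\Delta_{g,h}
=\frac{1}{n\,\gamma(g,h)}\,\Delta_{g,h}.$$
This is the coproduct of $Q_\omega$, and (ii) is proved. ∎

**Remark.** The proof shows where each hypothesis enters. Simplicity of $\mathbf 1$ and of $A$ is never used, only that their endomorphisms are scalars. The dimension condition is used only for the symmetry of $B$. The characteristic matters only in that $n$ must be invertible for the specialness of $B$ and for the coproduct of the fixed algebra. So the theorem holds over every field whose characteristic does not divide $|H|$.
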